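\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Planar functions on $\Z_p^3$]{Planar functions on $\Z_p^3$ are weakly regular, and the homogeneous ones are quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $F:\Z_p^d\to\Z_p^d$ is planar if all of its nontrivial differences are bijections. It has been asked whether every planar function is weakly regular, that is, whether the sign of the Fourier transform is constant on each of its components. For every odd prime $p$, we show that this is so for all planar functions on $\Z_p^3$ and for all homogeneous planar functions on $\Z_p^4$. We deduce the Dembowski--Ostrom Conjecture for homogeneous functions on $\Z_p^3$, extending the known case of monomials. The proofs combine the Galois-theoretic equidistribution principle behind the Fuglede Conjecture in $\Z_p^2$ with counting over directions and the geometry of ovals and ovoids.
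\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $\Z_p$ be the field with $p$ elements, and let $F:\Z_p^d\to\Z_p^d$. Two properties of $F$ will concern us.

\begin{itemize}
\item (Planarity) For every $a\neq0$ the map $x\mapsto F(x+a)-F(x)$ is a bijection of $\Z_p^d$.

\item (Homogeneity) There is an integer $k\ge1$ such that $F(tx)=t^kF(x)$ for all $t\in\Z_p$ and $x\in\Z_p^d$.
\end{itemize}

Write $\chi(t)=e^{2\pi it/p}$, let $\eta$ be the Legendre symbol, with $\eta(0)=0$, and let $\gamma=\sum_t\eta(t)\chi(t)$, so that $\gamma^2=\eta(-1)p$. Up to normalization, the Fourier transform of the graph of $F$ is
$$W(u,\lambda)=\sum_{x\in\Z_p^d}\chi\big(u\cdot x+\lambda\cdot F(x)\big).$$
If $F$ is planar and $\lambda\ne0$, then, as we recall in Lemma \ref{signs},
\begin{equation}\label{form}
W(u,\lambda)=\epsilon(u,\lambda)\,\gamma^d\,\chi(g(u,\lambda)),\qquad \epsilon(u,\lambda)=\pm1,\quad g(u,\lambda)\in\Z_p.
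\end{equation}

\begin{definition} (Weakly Regular Function) A planar function is {\bf weakly regular} if $\epsilon(u,\lambda)$ does not depend on $u$, for any $\lambda\neq0$. We then write $\epsilon(\lambda)$ for this sign. \end{definition}

\begin{definition} (Quadratic Function) The function $F$ is {\bf quadratic} if its coordinates are given by polynomials of degree at most two. \end{definition}

\begin{definition} (Set of Paley Type) A set $D\subset\Z_p^3\setminus\{0\}$ is of {\bf Paley type} if $1+2\sum_{y\in D}\chi(\lambda\cdot y)=\pm\gamma^3$ for all $\lambda\ne0$. Such a set is a skew Hadamard difference set when $p\equiv3\pmod 4$, and a partial difference set with the Paley parameters when $p\equiv1\pmod 4$. \end{definition}

Planar functions were introduced in 1968 by Dembowski and Ostrom (\cite{DO68}) in order to construct projective planes. The assertion that they are all quadratic is known as the Dembowski--Ostrom Conjecture. It was proved for $d=1$ by Gluck (\cite{G90}), Hiramine (\cite{H89}), and R\'onyai and Sz\H{o}nyi (\cite{RS89}). Coulter and Matthews (\cite{CM97}) found counterexamples for $p=3$, the smallest being $x^{14}$ on the field of order $81$, but none is known for $p\ge5$. For monomials on the field of order $p^d$, the conjecture was proved by Coulter (\cite{C06}) for $d=2$, by Coulter and Lazebnik (\cite{CL12}) for $d=4$ and $p\geq5$, and by Bergman, Coulter and Villa (\cite{BCV22}) for $d=3$. Feng (\cite{F15}) extended the case $d=2$ from monomials to all homogeneous functions. See \cite{BB25} for a recent account.

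Quadratic planar functions are weakly regular. So are the Coulter--Matthews functions, by a delicate argument with Stickelberger's theorem (\cite{HHKWX09}). Weak regularity is a standard hypothesis when codes are built from planar functions, and Tang, Li, Qi, Zhou and Helleseth (\cite{TLQZH16}) record as an open problem whether it always holds. We settle this problem in dimension three.

The idea comes from the proof of the Fuglede Conjecture in $\Z_p^2$ by Iosevich, Mayeli and Pakianathan (\cite{IMP17}). There, Galois theory converts a vanishing Fourier coefficient into equidistribution on parallel lines, and a count of directions finishes the proof. The graph of a planar function is a spectral set with spectrum $\Z_p^d\times\{\lambda\}$ for every $\lambda$. Its coefficients \eqref{form} do not vanish, but the same principle determines exactly how the graph is distributed on parallel hyperplanes. Summing this information over directions leaves the signs no room to vary.

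We prove the following.

\begin{theorem}\label{main} Let $p$ be an odd prime and let $F:\Z_p^d\to\Z_p^d$ be planar.
\begin{itemize}
\item i) (Weak regularity in $\Z_p^3$) If $d=3$, then $F$ is weakly regular.

\item ii) (Second differences) If $d=3$, there is a set $D$ of Paley type such that, for every $x$, the map
$$h\mapsto \tfrac12\big(F(x+h)+F(x-h)\big)-F(x)$$
is two-to-one from $\Z_p^3\setminus\{0\}$ onto $D$.

\item iii) (Homogeneous Dembowski--Ostrom Conjecture in $\Z_p^3$) If $d=3$ and $F$ is homogeneous, then $F$ is quadratic.

\item iv) (Weak regularity in $\Z_p^4$) If $d=4$ and $F$ is homogeneous, then $F$ is weakly regular.
\end{itemize}
\end{theorem}

\begin{remark} Part i) is not a property of the individual components $\lambda\cdot F$. If $a:\Z_p\to\Z_p^*$ takes both square and non-square values, then $a(x_3)x_1^2+x_2x_3$ has a Fourier transform of the form \eqref{form} with a non-constant sign. See \cite{CMM12} for constructions of this kind. \end{remark}

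\begin{remark} Monomials are homogeneous, so part iii) contains the theorem of \cite{BCV22}. By Menichetti's classification of three-dimensional semifields (\cite{M77}, see also \cite{CH08}), the functions in part iii) are linearly equivalent to $x^2$ or $x^{p+1}$. The example $x^{14}$ shows that part iii) fails for $p=3$, $d=4$. Part ii) attaches a set of Paley type to every planar function on $\Z_p^3$. The earlier constructions in \cite{DY06} and \cite{WQWX07} take the image of a planar function that is assumed to be two-to-one. \end{remark}

\begin{remark} We do not prove the Dembowski--Ostrom Conjecture for non-homogeneous functions on $\Z_p^3$, nor weak regularity for $d\ge4$ beyond part iv). \end{remark}

\section{Basic properties of planar functions}

From now on $F$ is planar. We write $\xi=(u,\lambda)$ and put $\epsilon(u,0)=0$. A \emph{direction} is a one-dimensional subspace, $[\lambda]$ is the direction of $\lambda\ne0$, and a sum over $[\lambda]$ uses one representative of each direction. A \emph{plane} in a vector space is a two-dimensional subspace. For $r\in\Z_p^*$, let $\sigma_r$ be the automorphism of $\mathbb{Q}(\chi(1))$ that takes $\chi(t)$ to $\chi(rt)$.

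\begin{lemma} (Equidistribution, \cite{IMP17}) \label{equi} If $n:\Z_p\to\mathbb{Q}$ and $\sum_t n(t)\chi(t)=0$, then $n$ is constant. \end{lemma}

Indeed, $\sum_{t=0}^{p-1}n(t)X^t$ is a multiple of $1+X+\dots+X^{p-1}$, the minimal polynomial of $\chi(1)$.

\begin{lemma} (Signs, \cite{KSW85}) \label{signs} For $\lambda\ne0$, the number $W(\xi)$ has a unique expression of the form \eqref{form}. Moreover, for $r\ne0$,
$$\epsilon(r\xi)=\eta(r)^d\epsilon(\xi)\quad\text{and}\quad g(r\xi)=rg(\xi).$$ \end{lemma}

To prove this, note that planarity gives
$$|W(\xi)|^2=\sum_a\chi(u\cdot a)\sum_x\chi\big(\lambda\cdot(F(x+a)-F(x))\big)=p^d.$$
There is only one prime ideal above $p$ in $\Z[\chi(1)]$, so $W(\xi)/\gamma^d$ is an algebraic integer. All of its conjugates have modulus one. By Kronecker's theorem it is a root of unity, hence equal to exactly one of the $2p$ numbers $\pm\chi(t)$. The last assertion follows from $\sigma_r W(\xi)=W(r\xi)$ and $\sigma_r\gamma=\eta(r)\gamma$.

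\begin{lemma} (Hyperplanes) \label{hyper} If $d=3$ and $\lambda\neq0$, the number of $x$ with $u\cdot x+\lambda\cdot F(x)=t$ is
$$p^2+p\,\epsilon(\xi)\,\eta(g(\xi)-t).$$ \end{lemma}

Call this number $n(t)$. Since $\gamma^3=\eta(-1)p\gamma$, we have
$$\sum_tn(t)\chi(t)=\epsilon(\xi)\gamma^3\chi(g(\xi))=\sum_t p\,\epsilon(\xi)\eta(g(\xi)-t)\chi(t).$$
By Lemma \ref{equi}, $n(t)-p\,\epsilon(\xi)\eta(g(\xi)-t)$ is constant. Summing over $t$ shows that the constant is $p^2$.

\begin{lemma} (Midpoints) \label{mid} Let $1+\theta(x,y)$ be the number of $h$ with $\frac12(F(x+h)+F(x-h))-F(x)=y$. Then $\theta(x,0)=0$ and $\theta(x,y)=\pm1$ for $y\ne0$. For $\lambda\ne0$,
$$\sum_y\theta(x,y)\chi(\lambda\cdot y)=\eta(-1)^d\chi(-\lambda\cdot F(x))\sum_u\chi\big(g(u,\lambda)-u\cdot x\big).$$ \end{lemma}

If $h$ and $h'$ give the same $y$, then $F(x+h)-F(x+h')=F(x-h')-F(x-h)$. Both sides are differences of $F$ with step $h-h'$, so planarity forces $h'=\pm h$. This gives the values of $\theta$. The formula follows from
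$$\sum_h\chi\Big(\tfrac{\lambda}{2}\cdot\big(F(x+h)+F(x-h)\big)\Big)=p^{-d}\sum_uW(\xi/2)^2\chi(-u\cdot x),$$
because $W(\xi/2)^2=\eta(-1)^dp^d\chi(g(\xi))$ by Lemma \ref{signs}.

\begin{lemma} (Homogeneous functions) \label{homog} Suppose that $F$ is homogeneous. Then $F(tx)=t^2F(x)$, and $F(x)\ne0$ for $x\ne0$. For $\lambda\neq0$ and $t\ne0$,
$$\epsilon(tu,\lambda)=\epsilon(u,\lambda),\qquad g(tu,\lambda)=t^2g(u,\lambda),\qquad g(0,\lambda)=0.$$ \end{lemma}

Restrict $F$ to the direction of $x\ne0$. Planarity shows that $F(x)\ne0$ and that $t\mapsto t^k$ is planar on $\Z_p$. By the case $d=1$ quoted above, this function is $t^2$. The substitution $x\mapsto tx$ now gives $W(tu,\lambda)=W(t^2u,t^2\lambda)$, and Lemma \ref{signs} yields the first two identities. Finally, $F$ is even and $F(0)=0$, so $W(0,\lambda)\equiv1\pmod 2$. Also $\gamma\equiv1\pmod2$. Hence $2$ divides $1-\chi(g(0,\lambda))$. This forces $g(0,\lambda)=0$, since $1-\chi(t)$ has norm $p$ for $t\ne0$.

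\section{Proof of Theorem \ref{main}}

We begin with part i), so $d=3$. For a $3\times3$ matrix $L$ over $\Z_p$, put
$$\epsilon_L(\lambda)=\epsilon(L\lambda,\lambda).$$
This function vanishes at $0$, equals $\pm1$ elsewhere, and satisfies $\epsilon_L(r\lambda)=\eta(r)\epsilon_L(\lambda)$. In particular, it sums to zero on every subspace. The arithmetic input is the following result, proved in Section \ref{flatproof}.

\begin{theorem}\label{flat} Let $d=3$. For every $L$ and every $y\ne0$,
$$\Big|\sum_\lambda\epsilon_L(\lambda)\chi(\lambda\cdot y)\Big|^2=p^3.$$ \end{theorem}

Given a plane $\Pi\subset\Z_p^3$ and a direction $[\mu]\subset\Pi$, choose $\lambda\in\Pi\setminus[\mu]$ and define
$$T_L(\Pi,\mu)=\Big|\sum_{t\in\Z_p}\epsilon_L(\lambda+t\mu)\Big|.$$
The $p-1$ cosets of $[\mu]$ in $\Pi$ that miss the origin are dilates of one another, so this number does not depend on $\lambda$. It depends on $L$ only through the restriction of $L$ to $\Pi$. We claim that
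\begin{align}
\sum_{[\mu]\subset\Pi}T_L(\Pi,\mu)^2&=p(p+1)\quad\text{for every plane }\Pi,\label{inplane}\\
\sum_{\Pi\supset[\mu]}T_L(\Pi,\mu)^2&=p(p+1)\quad\text{for every direction }[\mu].\label{through}
\end{align}

For \eqref{inplane}, add up $(\sum_\ell\epsilon_L)^2$ over all affine lines $\ell\subset\Pi$. The result is $p-1$ times the left side. On the other hand, each point lies on $p+1$ lines and each pair of distinct points lies on one. So the result also equals $(\sum_\Pi\epsilon_L)^2+p\sum_\Pi\epsilon_L^2=p(p^2-1)$.

For \eqref{through}, add up $(\sum_\ell\epsilon_L)^2$ over all cosets $\ell$ of $[\mu]$ in $\Z_p^3$. Again we get $p-1$ times the left side. By Plancherel's formula on $\Z_p^3/[\mu]$ and Theorem \ref{flat}, the sum equals $p^{-2}(p^2-1)p^3=p(p^2-1)$.

\begin{lemma}\label{indep} The number $T_L(\Pi,\mu)$ does not depend on $L$. \end{lemma}

We use twice the fact that pairwise independent random variables with constant sum are constant, since their variances add up to zero. First fix $\mu\ne0$ and $v$, and choose $L$ uniformly among the matrices with $L\mu=v$. If $\langle\mu,\lambda\rangle$ and $\langle\mu,\lambda'\rangle$ are distinct planes, then $\mu,\lambda,\lambda'$ is a basis, so $L\lambda$ and $L\lambda'$ are independent. The terms of \eqref{through} are therefore pairwise independent, hence constant. Thus $T_L(\Pi,\mu)$ depends on $L$ only through $L\mu$. Now fix $\Pi$ and choose $L$ uniformly among all matrices. The vectors $L\mu$ belonging to distinct directions are pairwise independent, so the terms of \eqref{inplane} are constant. This proves the lemma.

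\medskip

We may now write $T(\Pi,\mu)$ for $T_L(\Pi,\mu)$. Whenever $\lambda,\mu$ is a basis of $\Pi$, we have
\begin{equation}\label{linesum}
\sum_t\epsilon(u+tv,\lambda+t\mu)=\pm T(\Pi,\mu)\quad\text{for all }u,v\in\Z_p^3.
\end{equation}
Suppose that $F$ is not weakly regular, say $\epsilon(u_0,\lambda)\ne\epsilon(u_0+w,\lambda)$. Let $\Pi=\langle\lambda,\mu\rangle$ be any plane containing $\lambda$. For $a\in\{0,1\}$,
$$\sum_{b\in\Z_p}\sum_t\epsilon(u_0+aw+tbw,\lambda+t\mu)=p\,\epsilon(u_0+aw,\lambda)+\sum_{t\ne0}\sum_{c\in\Z_p}\epsilon(u_0+cw,\lambda+t\mu).$$
The last double sum does not involve $a$. Subtracting the two identities and using \eqref{linesum}, we express $\pm2p$ as a sum of $2p$ terms $\pm T(\Pi,\mu)$. Such a sum is an even multiple of $T(\Pi,\mu)$, so $T(\Pi,\mu)$ is $1$ or $p$.

If it were $p$, all terms in \eqref{linesum} would be equal. Taking $v=-u$ would give $\epsilon(u,\lambda)=\epsilon(0,\lambda+\mu)$ for all $u$, contrary to our assumption. Hence $T(\Pi,\mu)=1$ for the $p$ directions $[\mu]\neq[\lambda]$ of $\Pi$, and \eqref{inplane} gives $T(\Pi,\lambda)^2=p^2$. This holds for each of the $p+1$ planes containing $\lambda$, which contradicts \eqref{through}. Part i) is proved.

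\medskip

For part ii), Fourier inversion gives $\sum_uW(u,\lambda)\chi(-u\cdot x)=p^3\chi(\lambda\cdot F(x))$. By part i) the sign can be taken out of this sum, and Lemma \ref{mid} becomes
$$\sum_y\theta(x,y)\chi(\lambda\cdot y)=\epsilon(\lambda)\gamma^3\qquad(\lambda\ne0).$$
For $\lambda=0$ the left side is zero. Hence $\theta(x,y)$ is independent of $x$, and $D=\{y:\theta(x,y)=1\}$ has the required properties.

\medskip

We turn to part iii). Let $d=3$ and let $F$ be homogeneous. Using part i), define
$$S(\lambda,x)=\epsilon(\lambda)\,\eta(-\lambda\cdot F(x)),\qquad \lambda,x\ne0.$$
This depends only on $[\lambda]$ and $[x]$. The next result, proved in Section \ref{quadproof}, says that each component of $F$ agrees with a quadratic form on about half of the space.

\begin{theorem}\label{quad} Let $F$ be homogeneous and planar on $\Z_p^3$. For each $\lambda\ne0$ there is a nondegenerate quadratic form $Q_\lambda$ on $\Z_p^3$ such that $\eta(\lambda\cdot F(x))=\eta(Q_\lambda(x))$ for all $x$. Furthermore, if $S(\lambda,x)=-1$, then $\lambda\cdot F(x)=Q_\lambda(x)$, and $Q_\lambda$ is not constant on any affine line through $x$. \end{theorem}

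We also use three classical results.
\begin{itemize}
\item (Segre, \cite{S55}) A set of $p+1$ points in the projective plane over $\Z_p$, no three of them collinear, is a nondegenerate conic.
\item (Carlitz, \cite{C60}) If a permutation $\tau$ of $\Z_p$ fixes $0$ and $1$ and satisfies $\eta(\tau(t)-\tau(b))=\eta(t-b)$ for all $t,b$, then $\tau$ is the identity.
\item (Hasse) If $R$ is a binary quartic form over $\Z_p$ without repeated factors, then $|\sum_{[x]}\eta(R(x))|\le2\sqrt p$.
\end{itemize}

\begin{lemma}\label{matrix} The map $[x]\mapsto[F(x)]$ is a permutation of the directions of $\Z_p^3$. For $x\neq0$ and $[x']\neq[x]$,
$$\sum_{[\lambda]}S(\lambda,x)=p\qquad\text{and}\qquad\sum_{[\lambda]}S(\lambda,x)S(\lambda,x')=0.$$ \end{lemma}

By Lemmas \ref{hyper} and \ref{homog}, $\lambda\cdot F$ takes the value $t$ exactly $p^2+p\,\epsilon(\lambda)\eta(-t)$ times. Hence it vanishes on $p+1$ directions, and $\sum_{[x]}S(\lambda,x)=p$. Suppose that $m$ directions are mapped to $[y]$. Counting the zeros of $\lambda\cdot F$ over the $p+1$ directions $[\lambda]\subset y^\perp$ gives $(p+1)^2=p^2+p+1+pm$, so $m=1$.

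It follows that $F(x)$ and $F(x')$ are linearly independent, so $\sum_\lambda\eta(\lambda\cdot F(x))\eta(\lambda\cdot F(x'))=0$. This is the second identity. Regarding $S$ as a square matrix, we therefore have $S^TS=p^2I$ and $S\mathbf 1=p\mathbf 1$. Hence $S^T\mathbf 1=p\mathbf 1$, which is the first identity.

\begin{lemma}\label{param} Let $H\subset\Z_p^3$ be a plane. Then $F=\rho P$ on $H\setminus\{0\}$, where the coordinates of $P:H\to\Z_p^3$ form a basis of the quadratic forms on $H$, and $\rho$ is a nowhere vanishing function of the direction. Moreover, $\eta(\rho)$ is constant. \end{lemma}

The $p+1$ directions of $H$ have distinct images. No three images are collinear, because a nondegenerate form $Q_\lambda$ vanishes on at most two directions of $H$. By Segre's theorem, after a linear change of the target, there is a basis $v_1,v_2$ of $H$ such that $F(v_1)$ is a multiple of $(0,0,1)$ and
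$$F(tv_1+v_2)=\rho(t)\,\big(1,\tau(t),\tau(t)^2\big).$$
Here $\tau$ is a permutation of $\Z_p$ and $\rho(t)\ne0$.

For $\lambda=(1,0,0)$, the form $Q_\lambda$ vanishes on $H$ only at $[v_1]$. So $Q_\lambda(tv_1+v_2)$ is constant, and hence so is $\eta(\rho(t))$. For $\lambda=(-\tau(b),1,0)$, the form $Q_\lambda$ vanishes at $v_1$ and at $bv_1+v_2$, so $Q_\lambda(tv_1+v_2)$ is a nonzero multiple of $t-b$. Therefore
$$\eta(\tau(t)-\tau(b))=c_b\,\eta(t-b)$$
for a sign $c_b$. Interchanging $t$ and $b$ shows that $c_b$ does not depend on $b$. Carlitz's theorem, applied to $(\tau-\tau(0))/(\tau(1)-\tau(0))$, gives $\tau(t)=\alpha t+\beta$ with $\alpha\ne0$. We take
$$P(tv_1+t'v_2)=\big(t'^2,\ t'(\alpha t+\beta t'),\ (\alpha t+\beta t')^2\big).$$
We have seen that $\eta(\rho)$ is constant away from $[v_1]$. Choosing $\lambda$ with $\lambda\cdot P=t^2$ shows in the same way that it is constant away from $[v_2]$. As $H$ has at least four directions, the lemma follows.

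\medskip

We now show that $\rho$ itself is constant. For $p=3$ there is nothing to prove, so let $p\ge5$. By Theorem \ref{quad} and Lemma \ref{param}, for each $\lambda\neq0$ we have $\eta(Q_\lambda)=\pm\eta(\lambda\cdot P)$ on $H$, with a fixed sign. These two nonzero binary forms must be proportional. If they vanish on some direction, this is because they split into linear factors and have the same zeros. Otherwise both are irreducible. If they were not proportional, their product would have no repeated factor, and Hasse's bound would give $p+1\le2\sqrt p$, which is false.

Write $Q_\lambda=\kappa_\lambda\,\lambda\cdot P$ on $H$. By Theorem \ref{quad}, $\rho(x)=\kappa_\lambda$ whenever $x\in H$ and $S(\lambda,x)=-1$. Given distinct directions $[x],[x']\subset H$, it thus suffices to find a $\lambda$ with $S(\lambda,x)=S(\lambda,x')=-1$. Let $K$ be the number of such $[\lambda]$, and abbreviate these two entries to $s$ and $s'$. There are $p^2-p$ directions $[\lambda]$ with $ss'\ne0$, so Lemma \ref{matrix} gives
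$$4K=\sum_{[\lambda]}(s^2-s)(s'^2-s')=p^2-3p+\sum_{[\lambda]:\,s=0}s'+\sum_{[\lambda]:\,s'=0}s.$$
Each of the last two sums has $p$ nonzero terms, and at least one of them is $+1$. To see this for the first sum, choose $\lambda$ so that $\lambda\cdot P$ is the square of a linear form vanishing at $x$. Then $s=0$, $s'\ne0$, and $Q_\lambda$ is constant on the line $x'+[x]$. Theorem \ref{quad} rules out $s'=-1$. The second sum is symmetric. Consequently
$$4K\ge p^2-3p+2(2-p)=(p-1)(p-4)>0,$$
and $\rho$ is constant.

Thus the coordinates of $F$ restrict to quadratic forms on every plane. In particular,
$$F(x+y)+F(x-y)=2F(x)+2F(y)$$
for all $x,y$. The symmetric function $B(x,y)=F(x+y)-F(x-y)$ then satisfies $B(0,y)=0$ and $B(x+z,y)+B(x-z,y)=2B(x,y)$. Since $p$ is odd, $B$ is bilinear. Hence $F(x)=B(x,x)/4$ is quadratic, and part iii) is proved.

\medskip

It remains to prove part iv). Let $d=4$, let $F$ be homogeneous, and put $\epsilon_0(\lambda)=\epsilon(0,\lambda)$. The sign $\epsilon(\xi)$ now depends only on $[\xi]$. By Lemma \ref{homog}, $W(0,\lambda)=p^2\epsilon_0(\lambda)$ for $\lambda\neq0$. Since $F$ vanishes only at $0$, we have $\sum_\lambda W(0,\lambda)=p^4=W(0,0)$, so
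\begin{equation}\label{half}
\sum_{[\lambda]}\epsilon_0(\lambda)=0.
\end{equation}
Let $M$ be a three-dimensional subspace of $\Z_p^4\times\Z_p^4$. By orthogonality, $\sum_{\xi\in M}W(\xi)$ is an integer multiple of $p^3$. The origin contributes $p^4$, and a direction $[\xi]$ contributes $p^2\epsilon(\xi)$ times $p-1$ or $-1$. Therefore
\begin{equation}\label{rule}
\sum_{[\xi]\subset M}\epsilon(\xi)\equiv0\pmod p.
\end{equation}

Fix $\lambda\ne0$ and let $A_\lambda=\{u:\epsilon(u,\lambda)=\epsilon_0(\lambda)\}$. By Lemma \ref{homog}, this is a union of directions, and it depends only on $[\lambda]$. Let $U$ be a plane with exactly $j$ directions outside $A_\lambda$. Applying \eqref{rule} to $M=U\times[\lambda]$ gives $p^2-2(p-1)j\equiv0$, so $j$ is $0$ or $p$. Hence $A_\lambda$ is a subspace that meets every plane nontrivially. In other words, $A_\lambda=x_\lambda^\perp$ for some vector $x_\lambda$. We must show that $x_\lambda=0$.

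First we show that
\begin{equation}\label{iso}
\lambda\cdot F(x_\lambda)=0.
\end{equation}
Lemma \ref{mid} at $x=0$ gives $\sum_u\chi(g(u,\lambda))=W(0,\lambda)$, so $\sum_u\epsilon_0(\lambda)p^2\chi(g(u,\lambda))=p^4$. Fourier inversion gives $\sum_uW(u,\lambda)=p^4$. Averaging these identities, we find that $\sum_{u\in A_\lambda}W(u,\lambda)=p^4$. If $x_\lambda\neq0$, this sum equals $p^3\sum_t\chi(t^2\lambda\cdot F(x_\lambda))$, which has modulus $p^{7/2}$ unless \eqref{iso} holds.

Now suppose that $x_\lambda\ne0$. Let $\Pi$ be any plane that contains $\lambda$ and is not contained in $F(x_\lambda)^\perp$. Let $J$ be the set of directions $[\mu]\subset\Pi$ with $x_\mu\ne0$. Applying \eqref{rule} to $M=[u]\times\Pi$ gives, for every $u\neq0$,
\begin{equation}\label{cover}
\sum_{[\mu]\in J:\ u\notin A_\mu}\epsilon_0(\mu)\equiv0\pmod p.
\end{equation}
For $[\mu]\in J$ different from $[\lambda]$ we have $\mu\cdot F(x_\lambda)\ne0$, so $A_\mu\neq A_\lambda$ by \eqref{iso}. A vector space over $\Z_p$ is not a union of $p$ proper subspaces. Hence some nonzero $u\in A_\lambda$ lies in no other $A_\mu$ with $[\mu]\in J$. If another vector lay in none of the $A_\mu$ with $[\mu]\in J$, the two congruences \eqref{cover} would differ by $\epsilon_0(\lambda)$, which is impossible.

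So these hyperplanes cover $\Z_p^4$. There must then be $p+1$ distinct ones, and each contains a nonzero vector lying in none of the others. By \eqref{cover}, any $p$ of the $p+1$ signs $\epsilon_0(\mu)$ add up to a multiple of $p$. It follows that $\epsilon_0$ is constant on $\Pi\setminus\{0\}$. Letting $\Pi$ vary, we see that all $p^3$ directions outside $F(x_\lambda)^\perp$ have the sign $\epsilon_0(\lambda)$. Only $p^2+p+1<p^3$ directions remain, contradicting \eqref{half}. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{flat}}\label{flatproof}

We compare the signs with the sizes of preimages, a device also used by K\"olsch and Polujan (\cite{KP24}). Put $g_L(\lambda)=g(L\lambda,\lambda)$, and let $N(b)$ be the number of $x$ with $F(x)+L^Tx=b$. Count the pairs $(x,[\lambda])$ with
$$\lambda\cdot(F(x)+L^Tx-b)=0.$$
Each $x$ occurs in $p+1$ pairs, and in $p^2$ more if it is counted by $N(b)$. Counting by $[\lambda]$ instead, with Lemma \ref{hyper}, we obtain
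$$(p+1)p^3+p^2N(b)=\sum_{[\lambda]}\Big(p^2+p\,\epsilon_L(\lambda)\,\eta\big(g_L(\lambda)-\lambda\cdot b\big)\Big).$$
Thus
$$\sum_{[\lambda]}\epsilon_L(\lambda)\,\eta\big(g_L(\lambda)-\lambda\cdot b\big)=p\,(N(b)-1).$$
Take $b=ty$ and reduce modulo $p$. By Euler's criterion, the polynomial
$$\sum_{[\lambda]}\epsilon_L(\lambda)\big(g_L(\lambda)-t\,\lambda\cdot y\big)^{(p-1)/2}$$
vanishes for all $t\in\Z_p$. Its degree is less than $p$, so the coefficient of $t^{(p-1)/2}$ is zero. This says that $p$ divides the integer
$$\Phi(y)=\sum_{[\lambda]}\epsilon_L(\lambda)\,\eta(\lambda\cdot y).$$
For $y\ne0$, this sum has exactly $p^2$ nonzero terms, each equal to $\pm1$. So $\Phi(y)$ is an odd multiple of $p$, and $\Phi(y)^2\ge p^2$.

On the other hand, summing along each direction gives $\sum_\lambda\epsilon_L(\lambda)\chi(\lambda\cdot y)=\gamma\,\Phi(y)$. Since $\Phi(0)=0$, Plancherel's formula yields
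$$\sum_{y\ne0}\Phi(y)^2=p^2(p^3-1).$$
Hence $\Phi(y)^2=p^2$ for every $y\neq0$, and the theorem follows.

\section{Proof of Theorem \ref{quad}}\label{quadproof}

For $d=1$, Gluck (\cite{G90}) passed from Gauss sums to an oval and applied Segre's theorem. We argue similarly one dimension higher, using the theorem of Barlotti and Panella (\cite{B55}, \cite{P55}). It states that a set of $p^2+1$ points in projective three-space over $\Z_p$, no three of them collinear, is the zero set of a nondegenerate quadratic form.

Fix $\lambda\neq0$ and put $f=\lambda\cdot F$. Choose $c$ with $\epsilon(\lambda)\eta(-c)=-1$. For $X=(x_0,x)\in\Z_p^4$, define
$$\phi(X)=f(x)-cx_0^2.$$
Since $\phi(tX)=t^2\phi(X)$, its zeros form a set $O$ in projective three-space. For $w=(u_0,u)$, put $\phi^*(w)=g(u,\lambda)+u_0^2/(4c)$. By Lemma \ref{homog}, $\phi^*(tw)=t^2\phi^*(w)$ for all $t$. Completing the square in $x_0$ and using part i) of Theorem \ref{main}, we get
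$$\sum_X\chi(\phi(X)+w\cdot X)=\epsilon(\lambda)\eta(-c)\gamma^4\chi(\phi^*(w))=-p^2\chi(\phi^*(w)).$$
Replacing $w$ by $w/r$ and applying $\sigma_r$ gives
$$\sum_X\chi(r\phi(X)+w\cdot X)=-p^2\chi(\phi^*(w)/r),\qquad r\ne0.$$
Taking $w=0$, we see that $\phi$ has $p^3-p^2+p$ zeros, so $|O|=p^2+1$. For $w\ne0$, the number of zeros with $w\cdot X=0$ is
$$p^{-2}\sum_{r,t}\sum_X\chi(r\phi(X)+tw\cdot X)=p^2-\sum_t\sum_{r\ne0}\chi\big(t^2\phi^*(w)/r\big).$$
This equals $p$ if $\phi^*(w)=0$, and $p^2$ otherwise. So every projective plane meets $O$ in $1$ or $p+1$ points.

A standard count now applies. If a projective line contains $j\ge2$ points of $O$, then each of the $p+1$ projective planes through it contains $p+1$ points of $O$. Hence $p^2+1=j+(p+1)(p+1-j)$, and $j=2$. By the Barlotti--Panella theorem, $O$ is the zero set of a nondegenerate form
$$ax_0^2+x_0\,\ell(x)+Q(x),$$
with $\ell$ linear and $Q$ quadratic. The set $O$ is invariant under $x_0\mapsto-x_0$, so $x_0\ell(x)$ vanishes on $O$. Two projective planes contain at most $2(p+1)<p^2+1$ points of $O$, so $\ell=0$. Then $a\ne0$ and $Q$ is nondegenerate, and after scaling we may assume that $a=-c$. We have shown that
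$$f(x)=cx_0^2\quad\Longleftrightarrow\quad Q(x)=cx_0^2.$$
Thus $f$ and $Q$ have the same zeros, and they agree wherever either of them has the quadratic character of $c$. At all other points both have the opposite character. Since $S(\lambda,x)=-1$ means precisely that $\eta(f(x))=\eta(c)$, the form $Q_\lambda=Q$ has the first two properties stated in the theorem.

Finally, let $S(\lambda,x)=-1$, so that $Q(x)=cx_0^2$ for some $x_0\ne0$. If $Q$ were constant on an affine line $x+[v]$, the vectors $(x_0,x+tv)$ would give $p\geq3$ collinear points of $O$. This is impossible, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{B55} A. Barlotti, \emph{Un'estensione del teorema di Segre--Kustaanheimo}, Boll. Un. Mat. Ital. \textbf{10} (1955).

\bibitem{BB25} C. Beierle and T. Beyne, \emph{A degree bound for planar functions}, Combinatorial Theory \textbf{5} (2025).

\bibitem{BCV22} E. Bergman, R. Coulter and I. Villa, \emph{Classifying planar monomials over fields of order a prime cubed}, Finite Fields Appl. \textbf{78} (2022), 101959.

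\bibitem{C60} L. Carlitz, \emph{A theorem on permutations in a finite field}, Proc. Amer. Math. Soc. \textbf{11} (1960).

\bibitem{CMM12} A. \c{C}e\c{s}melio\u{g}lu, G. McGuire and W. Meidl, \emph{A construction of weakly and non-weakly regular bent functions}, J. Combin. Theory Ser. A \textbf{119} (2012).

\bibitem{C06} R. Coulter, \emph{The classification of planar monomials over fields of prime square order}, Proc. Amer. Math. Soc. \textbf{134} (2006).

\bibitem{CH08} R. Coulter and M. Henderson, \emph{Commutative presemifields and semifields}, Adv. Math. \textbf{217} (2008).

\bibitem{CL12} R. Coulter and F. Lazebnik, \emph{On the classification of planar monomials over fields of square order}, Finite Fields Appl. \textbf{18} (2012).

\bibitem{CM97} R. Coulter and R. Matthews, \emph{Planar functions and planes of Lenz--Barlotti class II}, Des. Codes Cryptogr. \textbf{10} (1997).

\bibitem{DO68} P. Dembowski and T. Ostrom, \emph{Planes of order $n$ with collineation groups of order $n^2$}, Math. Z. \textbf{103} (1968).

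\bibitem{DY06} C. Ding and J. Yuan, \emph{A family of skew Hadamard difference sets}, J. Combin. Theory Ser. A \textbf{113} (2006).

\bibitem{F15} T. Feng, \emph{On homogeneous planar functions}, arXiv:1312.3620.

\bibitem{G90} D. Gluck, \emph{A note on permutation polynomials and finite geometries}, Discrete Math. \textbf{80} (1990).

\bibitem{HHKWX09} T. Helleseth, H. Hollmann, A. Kholosha, Z. Wang and Q. Xiang, \emph{Proofs of two conjectures on ternary weakly regular bent functions}, IEEE Trans. Inform. Theory \textbf{55} (2009).

\bibitem{H89} Y. Hiramine, \emph{A conjecture on affine planes of prime order}, J. Combin. Theory Ser. A \textbf{52} (1989).

\bibitem{IMP17} A. Iosevich, A. Mayeli and J. Pakianathan, \emph{The Fuglede conjecture holds in $\Z_p\times\Z_p$}, Anal. PDE \textbf{10} (2017).

\bibitem{KP24} L. K\"olsch and A. Polujan, \emph{Value distributions of perfect nonlinear functions}, arXiv:2302.03121.

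\bibitem{KSW85} P. Kumar, R. Scholtz and L. Welch, \emph{Generalized bent functions and their properties}, J. Combin. Theory Ser. A \textbf{40} (1985).

\bibitem{M77} G. Menichetti, \emph{On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field}, J. Algebra \textbf{47} (1977).

\bibitem{P55} G. Panella, \emph{Caratterizzazione delle quadriche di uno spazio (tridimensionale) lineare sopra un corpo finito}, Boll. Un. Mat. Ital. \textbf{10} (1955).

\bibitem{RS89} L. R\'onyai and T. Sz\H{o}nyi, \emph{Planar functions over finite fields}, Combinatorica \textbf{9} (1989).

\bibitem{S55} B. Segre, \emph{Ovals in a finite projective plane}, Canad. J. Math. \textbf{7} (1955).

\bibitem{TLQZH16} C. Tang, N. Li, Y. Qi, Z. Zhou and T. Helleseth, \emph{Linear codes with two or three weights from weakly regular bent functions}, IEEE Trans. Inform. Theory \textbf{62} (2016); arXiv:1507.06148.

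\bibitem{WQWX07} G. Weng, W. Qiu, Z. Wang and Q. Xiang, \emph{Pseudo-Paley graphs and skew Hadamard difference sets from presemifields}, Des. Codes Cryptogr. \textbf{44} (2007).

\end{thebibliography}

\end{document}
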